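# Efficiency Loss in Network Resource Allocation: The Case of One Bid per User

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how much aggregate surplus a network can guarantee when each user submits one number for an entire route, each link charges all of its users the same price, and users anticipate their effect on prices. For routes of at most $L$ links, we show that the answer is a fraction of order $1/\sqrt{\log L}$. This fraction is attained, for price functions of nondecreasing elasticity, by letting every link share its supply in proportion to the bids and charge a steeply increasing price. It cannot be improved by any market-clearing mechanism in a broad class that contains the Kelly and Cournot mechanisms. The same link rule retains a fraction of order $\log\log L/\log L$ when utilities are private or users merely learn without regret. With one bid per link, this second guarantee holds for arbitrary concave utilities, for which proportional allocation loses a factor polynomial in $L$. As a bound on surplus plus regret, it is optimal up to a constant among all regular mechanisms in which links act locally.

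Kelly's proposal for congestion pricing [13, 14] asks very little of a user. The user announces one number, and the network converts these numbers into rates and link prices. If users take prices as given, the outcome maximizes *aggregate surplus*, which is total utility less total cost. If they anticipate their effect on prices, a single link still retains $3/4$ of the maximum when its capacity is fixed [10]. Johari, Mannor and Tsitsiklis [9] showed that it retains $4\sqrt2-5$ when its supply is elastic.

Both guarantees extend to networks, but only after a change of mechanism: each user must place a separate bid on every link. With Kelly's single bid per route, equilibria can be arbitrarily inefficient [7, 19]. Johari and Tsitsiklis [11] addressed this gap by letting each user name a rate. They obtained a guarantee of $2/3$ for affine marginal costs, but their mechanism loses its guarantee as costs become steep (see also [8]). Separate bids have a defect of their own, since a user must know which links will be expensive. When utilities are private, the fraction retained can fall to $2/\sqrt L$ on a route of $L$ links [4].

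This leaves two questions. What can be guaranteed on a general network with one bid per user? And what can be guaranteed when users lack the information that a Nash equilibrium presumes, a concern raised at the end of [9]?

We address both with one mechanism. A user who bids $\theta$ receives $\theta\mu_j^{-1/k}$ on each link $j$ of the route, where $\mu_j$ is the price that clears link $j$. The link rule of [9] is the case $k=1$. We take $k\approx\ln L$ and prove the following.

- Every Nash or correlated equilibrium retains a fraction $\Omega(1/\sqrt{\log L})$ of the maximal surplus (Theorem 3). No scalar market mechanism, as defined in Section 5.1, does better by more than a constant factor (Theorem 6). In particular, none has a guarantee independent of $L$.
- Every Bayes–Nash equilibrium and every outcome of no-regret learning retains a fraction $\Omega(\log\log L/\log L)$, less the users' total regret (Theorem 5). Richer messages and price discrimination cannot improve this inequality, as long as links act locally (Theorem 7).

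The exponent balances two losses. A user buys more than it needs on cheap links, which inflates its bill by a factor of at most $L^{1/k}$. In exchange, demand at every link has elasticity $1/k$, so another user can buy its way onto one link without outbidding the incumbents for their whole routes.

On a single link this family of rules is known. It belongs to the class studied in [12], within which $k=1$ is optimal. Caragiannis, Fotakis and Skoulakis [2] show that exponents $k<1$ do better still, and ask about more general feasibility constraints. On networks we move the exponent in the opposite direction. Scalar mechanisms that discriminate in price can have efficient Nash equilibria [12, 15, 19]. For learning and private information, constant guarantees were known for one resource and for utilities without complementarities [3, 4, 18], whereas the links of a route are perfect complements.

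Our efficiency bounds follow the smoothness method [18] and its local form [17]. The idea of basing a deviation on the distribution of equilibrium prices comes from [3, 5]. Steep prices have long been used to obtain logarithmic bounds in online routing [1].

Section 1 states the model. Section 2 defines the game and constructs the deviation used in both efficiency bounds. Section 3 treats complete information, and Section 4 treats private information and learning. Section 5 proves the two impossibility results, and Section 6 concludes.

# 1 Background

There are finitely many links $j$ and users $r$. We describe a link by the amount $S_j(\mu)$ that it supplies at price $\mu$.

**Assumption 1** *Each $S_j:(0,\infty)\to(0,\infty)$ is concave and nondecreasing. The price function and cost of link $j$ are*
$$p_j(f)=\inf\{\mu>0:S_j(\mu)\ge f\}\in[0,\infty],\qquad C_j(f)=\int_0^f p_j(z)\,dz .$$

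Thus $p_j$ is convex and nondecreasing, with $p_j(0)=0$. The model of [9] is the case $S_j=p_j^{-1}$ with $p_j$ finite and strictly increasing. A hard capacity $c_j$ is the case $S_j\equiv c_j$. We use three facts:
$$S_j(\mu)<f\ \Longrightarrow\ \mu\le p_j(f),\tag{1}$$
$$C_j(S_j(\mu))\le \mu S_j(\mu)/2,\tag{2}$$
$$f\,p_j(f/40)\le C_j(f)/20.\tag{3}$$
The first is immediate. The second follows from convexity and $p_j(S_j(\mu))\le\mu$. For the third, convexity gives $p_j(f/40)\le p_j(f/2)/20$ and $C_j(f)\ge fp_j(f/2)$.

**Assumption 2** *User $r$ is interested in a set $J_r$ of at most $L$ links. Its utility $V_r(\mathbf x_r)$ for a bundle $\mathbf x_r=(x_{jr},\,j\in J_r)\ge0$ is continuous, concave and nondecreasing, with $V_r(\mathbf 0)=0$.*

A *route user* has utility $V_r(\mathbf x_r)=U_r(\min_{j\in J_r}x_{jr})$, and we call the minimum its *rate*. Route users will submit a single bid. We also allow *general users*, who may have any utility satisfying Assumption 2 and submit one bid per link. They include the multipath users of [9].

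The aggregate surplus of an allocation is
$$\mathrm{surplus}=\sum_rV_r(\mathbf x_r)-\sum_jC_j(f_j),\qquad f_j=\sum_rx_{jr}.$$
Utilities grow at most linearly and costs superlinearly, so a maximizer $\mathbf x^*$ exists. We choose it so that each route user receives the same amount on all of its links. We write $f_j^*$ for its loads, $C^*$ for its total cost, and $\mathrm{OPT}$ for its surplus.

Some results use the following condition. It is the nondecreasing elasticity condition on $p_j$ from [9], stated for $S_j$ and without differentiability.

**Assumption 3** *Each $\ln S_j(e^u)$ is concave in $u$. Equivalently, the supply elasticity $\eta_j(\mu)=\mu S_j'(\mu)/S_j(\mu)$, computed with one-sided derivatives, is nonincreasing.*

Examples are hard capacities, polynomial price functions with nonnegative coefficients, and the M/M/1 price function less its value at zero load.

# 2 The Network Game

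User $r$ submits bids $\theta_{jr}\ge0$ for $j\in J_r$. A route user must use the same number on every link. Let $\Theta_j=\sum_r\theta_{jr}$. If $\Theta_j=0$, link $j$ has price zero and allocates nothing. Otherwise its price and allocations are defined by
$$\mu_j^{1/k}S_j(\mu_j)=\Theta_j,\qquad x_{jr}=\theta_{jr}\,\mu_j^{-1/k}.\tag{4}$$
The left side of the first equation increases strictly and continuously from $0$ to $\infty$, so $\mu_j$ is well defined. The load is $f_j=S_j(\mu_j)$, and it is divided in proportion to the bids. For a hard capacity, $\mu_j=(\Theta_j/c_j)^k$. No link needs any information about another.

User $r$ pays $w_{jr}=\mu_jx_{jr}$ at link $j$, and its payoff is $Q_r=V_r(\mathbf x_r)-\sum_jw_{jr}$. Unless stated otherwise,
$$k=\max\{4,\ln L\},\qquad\text{so that}\qquad (kL)^{1/k}\le e\sqrt2<4.\tag{5}$$

Let $W_j=\mu_jf_j$ be the revenue of link $j$, and put $W=\sum_jW_j$ and $V=\sum_rV_r(\mathbf x_r)$. Both $\mu_j$ and $f_j$ are nondecreasing in $\Theta_j$, and $W_j=\Theta_j^kf_j^{1-k}$. Hence
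$$W_j(\Theta)\le W_j(\Theta')\le(\Theta'/\Theta)^k\,W_j(\Theta)\qquad\text{for }0<\Theta\le\Theta'.\tag{6}$$
By (2), every bid vector satisfies
$$\mathrm{surplus}\ge V-W/2=\sum_rQ_r+W/2.\tag{7}$$

## 2.1 Existence of Nash Equilibrium

**Proposition 1** *Under Assumptions 1–3, $x_{jr}$ is concave and $w_{jr}$ is convex in $\theta_{jr}$. If also $S_j(0+)=0$ for all $j$, as in [9], a pure Nash equilibrium exists.*

*Proof.* Drop the subscripts. Differentiating (4) from either side at $\theta>0$ gives
$$\frac{\partial x}{\partial\theta}=\mu^{-1/k}\Big(1-\frac{\theta/\Theta}{1+k\eta}\Big),\qquad \frac{\partial w}{\partial\theta}=\mu^{1-1/k}\Big(1+\frac{(k-1)\,\theta/\Theta}{1+k\eta}\Big).\tag{8}$$
As $\theta$ grows, $\mu$ and $\theta/\Theta$ do not decrease and $\eta$ does not increase. So the first derivative is nonincreasing and the second is nondecreasing. At $\theta=0$, $w$ is continuous and $x(0)=0\le x(0+)$. This proves the first claim, and shows that $Q_r$ is concave in the bids of user $r$.

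If $S_j(0+)=0$ for all $j$, payoffs are also continuous. Choose $a>0$ with $V_r(\mathbf x)\le a(1+\sum_jx_j)$, so that $Q_r\le a+\sum_j(a-\mu_j)x_{jr}$. Each summand is at most $aS_j(a)$, and tends to $-\infty$ as $\theta_{jr}\to\infty$, uniformly in the other bids. Large bids are therefore worse than bidding zero. We may restrict bids to compact convex sets and apply Rosen's theorem [16]. □

## 2.2 Regret

Let the bid vector $\boldsymbol\theta$ be random, with $\mathbb EW<\infty$. Its total *swap regret* is
$$\mathrm{Reg}^{\rm sw}=\sum_r\sup_{\phi}\mathbb E\big[Q_r(\phi(\boldsymbol\theta_r);\boldsymbol\theta_{-r})-Q_r(\boldsymbol\theta)\big],$$
where $\phi$ ranges over measurable maps of the admissible bids of user $r$ into themselves. It is zero at every pure, mixed or correlated equilibrium.

For private information, let each user have a type $t_r$, drawn from a finite set, that determines $J_r$ and $V_r$. Types are independent. The bid of user $r$ is a function of $t_r$ and of a common random variable $\xi$ that is independent of the types. The total *regret* is
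$$\mathrm{Reg}=\sum_r\mathbb E\Big[\sup_{\boldsymbol\theta_r'}\mathbb E\big[Q_r(\boldsymbol\theta'_r;\boldsymbol\theta_{-r})-Q_r(\boldsymbol\theta)\mid t_r\big]\Big].$$
It is at most zero at every Bayes–Nash or coarse correlated equilibrium. If $\xi$ is a uniformly chosen round of repeated play, then $\mathrm{Reg}$ is the sum of the users' average regrets against fixed bids. For a deterministic bid vector and known utilities, the two notions coincide.

The next example shows why $k=1$ will not do.

**Example 1** Take $k=1$, one bid per link, and $L\ge4$ links of unit capacity. Two users have utility $4\min_jx_j$. Both bid $1$ on the same uniformly random link and $1/L$ on the others, and both earn a positive payoff. A third user has utility $L\min_jx_j$ and bids zero. If any of the three switches to a fixed bid vector $\boldsymbol\theta'$, its expected rate is at most $\sum_j\theta_j'/L$, while it pays $\sum_j\theta'_j$. So nobody has positive regret. Yet the surplus is $4$ and $\mathrm{OPT}=L$.

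## 2.3 Bidding Against Uncertain Prices

We now construct a bid that secures a fraction of a target bundle, using only one estimate of the bundle's total cost.

Fix a user $r$ and $s\in(0,1/4]$, and put
$$\tau=s/320,\qquad\lambda=(1-s)^{-k}.$$
Fix a bundle $\mathbf z$, with equal coordinates if $r$ is a route user, and numbers $F_j\ge z_j$ with $C_j(F_j)<\infty$. Sums below run over links with $z_j>0$. Let the other users' bids be random, and let $W_j^0$ be the revenue of link $j$ when user $r$ bids zero. Choose $A$, $B>0$ and $M$ with
$$A=\sum_jz_j\,p_j(F_j/40),\qquad B\ge80\sum_j\frac{z_j\,\mathbb EW_j^0}{F_j},\qquad M=A+B.$$
Define the *target bid* and a price floor by
$$\theta_j^*=\tau z_j\Big(\frac M{z_j}\Big)^{1/k},\qquad \underline\mu_j=\frac{M}{kLz_j},$$
with $\theta_j^*=0$ if $z_j=0$. For a route user, $\theta_j^*$ does not depend on $j$, so the bid is admissible. By (5),
$$\theta_j^*\,\underline\mu_j^{-1/k}\le4\tau z_j=sz_j/80.\tag{9}$$

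**Lemma 2** *Under Assumptions 1 and 2, the target bid has expected utility at least $\tau V_r(\mathbf z)/2$ and expected payment at most $5\tau(A+\lambda B)$.*

*Proof.* We claim that the price resulting from the target bid satisfies
$$\mu_j\le\hat\mu_j:=\underline\mu_j+p_j(F_j/40)+80\lambda W_j^0/F_j.$$
This is clear if $\mu_j\le\underline\mu_j$, and follows from (1) if $f_j<F_j/80$. Otherwise (9) shows that the user's share $x_{jr}/f_j=\theta_j^*/\Theta_j$ is at most $s$. Then (6) gives $W_j\le\lambda W_j^0$, so $\mu_j=W_j/f_j\le80\lambda W_j^0/F_j$.

The payment at link $j$ is thus at most $\theta_j^*\hat\mu_j^{1-1/k}\le\theta_j^*\underline\mu_j^{-1/k}\hat\mu_j\le4\tau z_j\hat\mu_j$. Since $\sum_jz_j\underline\mu_j\le M/k\le M/4$, the expected total payment is at most $4\tau(M/4+A+\lambda B)\le5\tau(A+\lambda B)$.

For the utility, let $Y=M/k+A+80\sum_jz_jW_j^0/F_j$. Then $\mathbb EY\le2M$, and $z_j\mu_j\le\lambda Y$ for all $j$ at once. Hence
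$$x_{jr}=\tau z_j\Big(\frac{M}{z_j\mu_j}\Big)^{1/k}\ge\tau(1-s)(1+Y/M)^{-1/k}z_j .$$
The factor multiplying $z_j$ is at most one and is the same on every link. By concavity, the utility is at least this factor times $V_r(\mathbf z)$. By Jensen's inequality, the factor has mean at least $\tau\cdot\frac34\cdot3^{-1/4}\ge\tau/2$. □

# 3 Efficiency Loss: Complete Information

**Theorem 3** *Under Assumptions 1–3, every random bid vector satisfies*
$$\mathbb E[\mathrm{surplus}]+\sqrt k\;\mathrm{Reg}^{\rm sw}\ \ge\ \frac{\mathrm{OPT}}{5120\sqrt k}.$$
*In particular, every pure, mixed or correlated equilibrium retains a fraction $\Omega(1/\sqrt{\log L})$ of the maximal surplus, on every network.*

*Proof.* Each user moves a short distance toward its target bid. We bound the gain in utility, then the rise in payment, and then sum over users.

*Step 1: The deviation and its utility.* Put $s=1/(2\sqrt k)$. Fix $r$ and condition on $\boldsymbol\theta_r$. Apply Section 2.3 with $\mathbf z=\mathbf x_r^*$, $F_j=f_j^*$, and
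$$B=\varepsilon+80\sum_jz_j\,\mathbb E[W_j\mid\boldsymbol\theta_r]/F_j$$
for some $\varepsilon>0$. This choice is allowed because $W_j^0\le W_j$. The user deviates to $\boldsymbol\theta'=(1-s)\boldsymbol\theta_r+s\boldsymbol\theta^*$. Its utility is concave in its bid by Proposition 1. So by Lemma 2, its conditional expected utility rises by at least
$$s\big(\tau V_r(\mathbf z)/2-\mathbb E[V_r(\mathbf x_r)\mid\boldsymbol\theta_r]\big).\tag{10}$$

*Step 2: The payment.* The payment at link $j$ can rise only if $\theta_{jr}<\theta_j^*$, and then $0<\theta_j'\le\theta_j^*$. By convexity it rises by at most $s\theta_j^*D$, where $D$ is the left derivative of $w_{jr}$ at $\theta_j'$, given by (8). Let $\mu,f,\eta,\Theta'$ be the price, load, left elasticity and total bid after the deviation. There are three cases.

(a) Suppose $\mu\le\underline\mu_j$. Then $D\le k\underline\mu_j^{1-1/k}$, and (9) gives $\theta_j^*D\le4\tau M/L$.

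(b) Suppose $\mu>\underline\mu_j$ and $f<F_j/80$. Here $\eta>0$, since otherwise $S_j\le f$ everywhere, contradicting $C_j(F_j)<\infty$. Concavity gives $S_j(\mu+\mu/\eta)\le2f<F_j/40$. By (8), (9) and (1),
$$\theta_j^*D\le4\tau z_j(\mu+\mu/\eta)\le4\tau z_j\,p_j(F_j/40).$$

(c) Suppose $\mu>\underline\mu_j$ and $f\ge F_j/80$. By (9), $\theta_j^*/\Theta'\le s$. The total bid before the deviation was therefore at least $(1-s^2)\Theta'$. By (6), $\mu f\le(1-\frac1{4k})^{-k}W_j\le\frac43W_j$, where $W_j$ is the revenue before the deviation. Since $1+ks\le\sqrt k$,
$$\theta_j^*D\le4\tau z_j\,\mu\,(1+ks)\le4\tau\cdot\tfrac43\sqrt k\cdot80z_jW_j/F_j .$$

Adding the three bounds over the links, the conditional expected payment rises by at most
$$4s\tau\big(M+A+\tfrac43\sqrt k\,B\big)\le8s\tau\big(A+\sqrt k\,B\big).\tag{11}$$

*Step 3: Summation.* We have $\sum_rx_{jr}^*=F_j$. So the terms $A$ sum to at most $C^*/20$ by (3), and as $\varepsilon\to0$ the expectations of the terms $B$ sum to at most $80\,\mathbb EW$. Also $\sum_rV_r(\mathbf x_r^*)=\mathrm{OPT}+C^*$ and $640\tau\sqrt k=1$. Subtracting (11) from (10) and summing gives
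$$2\sqrt k\;\mathrm{Reg}^{\rm sw}\ge\tau\,\mathrm{OPT}/2-\mathbb E[V+W].$$
The deviation to a zero bid gives $\mathrm{Reg}^{\rm sw}\ge\mathbb E[W-V]$. Together with (7), this yields
$$\mathbb E[V+W]=4\,\mathbb E[V-W/2]+3\,\mathbb E[W-V]\le4\,\mathbb E[\mathrm{surplus}]+3\,\mathrm{Reg}^{\rm sw}.$$
The theorem follows because $2\sqrt k+3\le4\sqrt k$ and $\tau/8=1/(5120\sqrt k)$. □

The constant in Theorem 3 has not been optimized. In the simplest setting, a direct argument gives a far better one.

**Proposition 4** *Suppose all links have hard capacities and all users are route users. For any exponent $k\ge2$, every pure Nash equilibrium has surplus at least $\mathrm{OPT}/\big(1+L^{1/k}(1+\sqrt{k-1})\big)$.*

*Proof.* Let $K=1+\frac12L^{1/k}\sqrt{k-1}$. Consider a user with equilibrium rate $d$ and optimal rate $z$, and let $q$ be the sum of the prices on its route. We claim that
$$U_r(z)\le KU_r(d)+zq\,L^{1/k}\big(1+\tfrac12\sqrt{k-1}\big).$$
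By concavity we may assume that $U_r(z)>0$ and $t=d/z<1/K$. The highest price $\bar\mu$ on the route is positive, since otherwise a tiny bid would be profitable.

By (8), the right derivative of the rate with respect to the bid is at least $\bar\mu^{-1/k}(1-t)$. The user's share of a link with $\mu_j>0$ is at most $t(\bar\mu/\mu_j)^{1/k}$, and its marginal payment is zero where $\mu_j=0$. Hölder's inequality gives $\bar\mu^{c}\sum_{j:\mu_j>0}\mu_j^{1-c}\le L^cq$ for $c\in[0,1]$. So the right derivative $\alpha$ of $U_r$ at $d$ satisfies
$$\alpha(1-t)\le q\big(L^{1/k}+(k-1)\,t\,L^{2/k}\big).$$
The claim follows from $U_r(z)-KU_r(d)\le\alpha z(1-Kt)$ and $t(1-Kt)/(1-t)\le1/(4(K-1))$. Now sum the claim over users, and use $\sum_rz_rq_r\le W\le V$. □

For routes of up to 20 links, $k=6$ thus retains more than 15% of the optimum, whatever the size of the network.

# 4 Efficiency Loss: Private Information and Learning

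The next theorem does not need Assumption 3. With private information, $\mathbf x^*$ and $\mathrm{OPT}$ depend on the realized types.

**Theorem 5** *Under Assumptions 1 and 2, with independent types, every choice of strategies satisfies*
$$\mathbb E[\mathrm{surplus}]+\mathrm{Reg}\ \ge\ \frac{\ln k}{1920\,k}\;\mathbb E[\mathrm{OPT}].$$
*In particular, every Bayes–Nash or coarse correlated equilibrium retains a fraction $\Omega(\log\log L/\log L)$ of the expected maximal surplus.*

*Proof.* Put $s=(\ln k)/(3k)\le1/8$. Then $\lambda\le e^{ks/(1-s)}\le\sqrt k$, so $s\lambda\le(\ln k)/(3\sqrt k)\le2/5$.

Let $\mathbf z_r=\mathbb E[\mathbf x_r^*\mid t_r]$ and $\bar f_j=\mathbb Ef_j^*$. For each user and type, apply Section 2.3 with
$$\mathbf z=\mathbf z_r,\qquad F_j=\max\{z_{jr},\bar f_j\},\qquad B=\varepsilon+80\sum_jz_{jr}\,\mathbb E[W_j]/F_j .$$
This choice is allowed because $W_j^0$ is independent of $t_r$ and is at most $W_j$. Since $\sum_r\mathbb Ez_{jr}=\bar f_j$, the expectations of the terms $B$ sum to at most $80\,\mathbb EW$ as $\varepsilon\to0$. By (3), the expectations of the terms $A$ sum to at most
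$$\sum_j\Big(\bar f_j\,p_j(\bar f_j/40)+\sum_r\mathbb E\big[z_{jr}\,p_j(z_{jr}/40)\big]\Big)\le\frac1{20}\sum_j\Big(C_j(\bar f_j)+\sum_r\mathbb EC_j(z_{jr})\Big)\le\frac{\mathbb EC^*}{10}.$$
The last step uses Jensen's inequality and the superadditivity of $C_j$. It also confirms that $C_j(F_j)<\infty$.

By concavity, $\sum_r\mathbb EV_r(\mathbf z_r)\ge\mathbb E[\mathrm{OPT}+C^*]$. Let each type deviate to its target bid. Lemma 2 gives
$$\sum_r\mathbb EQ_r+\mathrm{Reg}\ \ge\ \frac\tau2\,\mathbb E[\mathrm{OPT}+C^*]-\frac\tau2\,\mathbb EC^*-400\tau\lambda\,\mathbb EW .$$
Here $400\tau\lambda=\frac54s\lambda\le\frac12$. The theorem follows from (7), since $\tau/2=(\ln k)/(1920k)$. □

Thus users need not know the loads, the slopes of the price functions, or one another's utilities. Any learning rules with vanishing average regret deliver the guarantee for the time-averaged surplus. For general users, Theorem 5 bounds the Bayesian price of anarchy by $O(\log L/\log\log L)$ for arbitrary concave utilities over $L$ divisible goods. For proportional allocation, the same quantity is at least $\sqrt L/2$ [4].

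# 5 The Limits of Other Mechanisms

## 5.1 Scalar Market Mechanisms

We now allow a user's purchase on one link to depend on all the prices along its route. A route is an ordered list of links. A *scalar market mechanism* for routes of $L$ links is given by a continuous map $\mathbf g:(0,\infty)^L\to(0,\infty)^L$. A user who bids $\theta\ge0$ and faces route prices $\boldsymbol\mu$ buys the bundle $\theta\mathbf g(\boldsymbol\mu)$ at those prices. The mechanism sets prices so that purchases equal supply on every link with a positive bid. We require two properties:

- **(M1) Law of demand.** $(\mathbf g(\boldsymbol\mu)-\mathbf g(\boldsymbol\mu'))\cdot(\boldsymbol\mu-\boldsymbol\mu')\le0$ for all $\boldsymbol\mu,\boldsymbol\mu'$.
- **(M2) Independence of the unit of money.** For some $\kappa\in[0,L^{1/4}]$, $\mathbf g(c\boldsymbol\mu)=c^{-\kappa}\mathbf g(\boldsymbol\mu)$ for all $c>0$.

Clearing prices need only exist for the price functions of [9]. They are then unique by (M1).

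The class contains Kelly's mechanism, for which $g_i=1/\sum_j\mu_j$, and its variants $g_i=(\sum_j\mu_j)^{-\kappa}$. It also contains the Cournot mechanism of [11], for which $g_i=1$, and our mechanism, for which $g_i=\mu_i^{-1/k}$.

**Theorem 6** *There is an absolute constant $c_0$ such that the following holds for all sufficiently large $L$. For every scalar market mechanism and every $\varepsilon>0$, there are a network and a deterministic bid vector with*
$$\mathrm{Reg}\le\varepsilon\,\mathrm{OPT}\qquad\text{and}\qquad\mathrm{surplus}\le\frac{c_0}{\sqrt{\ln L}}\,\mathrm{OPT},$$
*where $\mathrm{OPT}>0$. All users are route users with $L$ links, Assumptions 1–3 hold, and the price functions are finite and strictly increasing.*

Define the *efficiency* of a mechanism by taking the infimum of $\mathrm{surplus}/\mathrm{OPT}$ over such networks and over bid vectors with regret at most $\varepsilon\,\mathrm{OPT}$, and then letting $\varepsilon\to0$. Theorems 3 and 6 together show that **the best efficiency of a scalar market mechanism is $\Theta(1/\sqrt{\log L})$.**

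*Proof.* The argument has five steps.

1. We dispose of mechanisms that make users buy far more than they use.
2. For the others, we find a range of prices over which demand is nearly inelastic.
3. We design a route on which a large user, facing such demand, buys little.
4. We build a network whose small users generate this demand.
5. We check that the users' regret is negligible.

Put $m=\lfloor(\ln L)/4\rfloor$, $H=e^m$ and $s=1/\sqrt m$. At prices $\boldsymbol\mu$, a unit of rate costs $P(\boldsymbol\mu)=\boldsymbol\mu\cdot\mathbf g(\boldsymbol\mu)/\min_ig_i(\boldsymbol\mu)$. Call $P(\boldsymbol\mu)/\sum_i\mu_i\ge1$ the *waste* at $\boldsymbol\mu$.

Choose $\boldsymbol\nu\in[1,H]^L$, with every $\ln\nu_i$ rational, whose waste $\omega$ is at least half the maximal waste on $[1,H]^L$. Put $q=\sum_i\nu_i$ and $\mathbf y=s\,\mathbf g(\boldsymbol\nu)/\min_ig_i(\boldsymbol\nu)$. The bundle $\mathbf y$ has rate $s$ and costs $s\omega q$ at prices $\boldsymbol\nu$.

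*Step 1: We may assume that $\omega<10^{-4}\sqrt m$.* Take one user with $U(d)=2\omega qd$, on links with $S_i(\mu)=y_i\mu/\nu_i$. By (M2), each positive bid leads to prices $c\boldsymbol\nu$ and the bundle $c\mathbf y$ for some $c>0$, and every $c>0$ arises. The payoff is $s\omega q(2c-c^2)$, so $c=1$ is an equilibrium. Its surplus is at most $2s\omega q$.

Supplying the rate $2\omega s$ on every link costs at most $2s\omega^2q$, so $\mathrm{OPT}\ge2s\omega^2q$. The ratio is at most $1/\omega$. This proves the theorem if $\omega\ge10^{-4}\sqrt m$.

*Step 2: A range of nearly inelastic demand.* Let $u_1,\dots,u_L$ be independent, with density $e^{-u}/Z$ on $[0,m]$, where $Z=1-e^{-m}$. Write $e^{\mathbf u}$ for the vector $(e^{u_i})$. For $t\in\mathbb R$, let $G(t)$ be the expectation of $g_i(e^{\mathbf u})$ when $i$ is uniformly random and $u_i$ is replaced by $t$. The function $G$ is positive and continuous, and it is nonincreasing by (M1). We claim that
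$$\int_0^mG\le16\,\omega\,m\,G(m/2).\tag{12}$$

The spending $X=e^{\mathbf u}\cdot\mathbf g(e^{\mathbf u})$ has mean $(L/Z)\int_0^mG$. For $\boldsymbol\mu,\boldsymbol\mu'\in[1,H]^L$, applying (M1) and (M2) to $\boldsymbol\mu$ and $\boldsymbol\mu'/(2H)$ gives
$$\tfrac12\sum_ig_i(\boldsymbol\mu)\le H(2H)^\kappa\sum_ig_i(\boldsymbol\mu').$$
So any two values of $X$ differ by a factor of at most $(2H)^{\kappa+2}=\exp(O(L^{1/4}\ln L))$.

Let $\beta=\Pr(u_1\ge m/2)\ge1/(2\sqrt H)$. Let $\mathcal T$ be the event that $\sum_ie^{u_i}\le2Lm/Z$ and that $u_i\ge m/2$ for at least $\beta L/2$ indices. By Hoeffding's inequality, $\mathcal T$ fails with probability at most $2e^{-\sqrt L}$ for large $L$. Therefore $\mathbb E[X1_{\mathcal T}]\ge\mathbb EX/2$. On $\mathcal T$,
$$X\le2\omega\cdot\frac{2Lm}Z\cdot\min_ig_i\le\frac{4\omega Lm}{Z}\cdot\frac2{\beta L}\sum_{i:\,u_i\ge m/2}g_i .$$
The last sum has mean at most $\beta L\,G(m/2)$, and (12) follows.

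Now let $a$ maximize $a^2G(a)$ over $[0,m/2]$. Comparing $a$ with $a/2$ and with $m/2$ gives
$$G(a/2)\le4G(a),\qquad\int_0^mG\le64\,\omega\,a^2G(a)/m.\tag{13}$$
Since $aG(a)\le\int_0^mG$, we get $a\ge m/(64\omega)$. By Step 1, $sa\ge130$.

*Step 3: A route on which a large user buys little.* Let $b=a/8$, and let $\varphi$ be the symmetric tent function of height one on $[6b,8b]$. Define
$$I=\int\varphi G\ge bG(a),\qquad \Gamma(\ell)=\frac1I\int\varphi(u)\,G(u+\ell)\,du .$$
Then $\Gamma$ is positive and nonincreasing, $\Gamma(0)=1$, and
$$\Gamma''(\ell)=\frac{G(6b+\ell)-2G(7b+\ell)+G(8b+\ell)}{bI}.$$
Put $T(\ell)=\int_\ell^\infty|\Gamma''|$. The numerator above is at most $G(6b+\ell)-G(8b+\ell)$ in absolute value. So for $\ell\ge-2b$, (13) gives
$$|\Gamma'(\ell)|\le T(\ell)\le2G(4b)/I\le64/a .$$

Define $\rho$ on $[-2b,\infty)$ by $\rho(0)=1$ and $\rho'=(2/s)(T+1/a)$. It is concave, and
$$2/(sa)\le\rho'\le130/(sa)\le1.$$
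Hence it vanishes at some $\ell_0\in[-2b,0)$.

Put $D_j=1+y_j$ and $\bar q=\sum_j\nu_jD_j=q(1+s\omega)\le2q$. A *block* consists of $L$ links with supply functions
$$S_j(\nu_je^\ell)=y_j\rho(\ell)+D_j\Gamma(\ell)\qquad(\ell\ge\ell_0),$$
extended to lower prices in proportion to the price.

These supply functions are admissible. Since $y_j\ge sD_j/2$, the right side is concave in $\ell$ and has derivative at least $D_j/a$. Its elasticity at $\ell_0$ is at most $y_j/D_j\le1$. So $S_j$ is strictly increasing and unbounded, and its elasticity is nonincreasing and at most one. It follows that $S_j$ is concave.

The block has one *large user*, whose route is the block and whose utility is $\alpha\min\{d,1\}$, where
$$\alpha=\omega q\big(1+1/\rho'(0)\big)\ge\max\{q,\ \omega q\,sa/130\}.\tag{14}$$
Suppose that other traffic demands $D_j\Gamma(\ell_j)$ on link $j$ when its price is $\nu_je^{\ell_j}$. If the large user bids $\theta$, the clearing equations are
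$$\theta\,g_j(\nu_1e^{\ell_1},\dots,\nu_Le^{\ell_L})=S_j(\nu_je^{\ell_j})-D_j\Gamma(\ell_j),\qquad j=1,\dots,L.\tag{15}$$
The right sides are strictly increasing, so (M1) allows at most one solution. By (M2), there is a solution in which all $\ell_j$ equal the number $\ell\ge\ell_0$ defined by $\theta\min_ig_i(\boldsymbol\nu)=se^{\kappa\ell}\rho(\ell)$.

The large user then buys $\rho(\ell)\mathbf y$. Its payoff is at most $s\rho(\ell)(\alpha-\omega qe^\ell)$, with equality at $\ell=0$. The derivative of this bound has the sign of $\alpha-\omega qe^\ell(1+\rho/\rho')$, which is decreasing in $\ell$ and vanishes at $\ell=0$. So buying $\mathbf y$ at prices $\boldsymbol\nu$ is optimal, and gives utility $\alpha s$.

By contrast, $S_j(\nu_j)\ge1$, so serving this user alone at rate one costs at most $q/2$. That yields a surplus of at least $\alpha/2$.

*Step 4: The network.* From now on $L$ and $\mathbf g$ are fixed. Let $h=1/n$, where $n$ tends to infinity through common denominators of the numbers $\ln\nu_j$. All $O(\cdot)$ and $o(\cdot)$ terms refer to this limit. A *grid point* is a multiple of $h$.

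The network has $L$ disjoint layers, and each link has a *nominal* price. Each layer contains the following.

- For each grid point $v\in[0,m]$, it contains a copy of the block and its large user, with prices multiplied by $e^v$ and quantities by $he^{-v}I/\bar q$. Amounts of money are thus multiplied by $hI/\bar q$. Link $j$ of the copy has nominal price $\nu_je^v$. The large user bids so as to buy the rescaled bundle $\mathbf y$ at nominal prices.
- For each grid point $t\in[-m,3m]$, it contains a *spare* link with nominal price $e^t$.

For each grid point $v\in[-m,2m]$, generate a random route as follows. Order the layers uniformly at random. Draw independent grid points $u_1,\dots,u_L\in[0,m]$, each with probabilities $he^{-u}/Z_h$, where $Z_h\to Z$ is the normalizing constant. Then, independently for each $i$, choose a link of nominal price $e^{v+u_i}$ in the $i$th layer of the order. For each $j$, the block link of index $j$ with that price, if there is one, has probability $\varphi(u_i)\nu_jD_j/\bar q$. The spare link has the remaining probability.

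For each $v$ and each outcome of probability $\pi>0$, create a *small user* with that route. Choose its bid so that at nominal prices it buys
$$c_v\,\pi\,Z_h\,e^{-v}\,\mathbf g(e^{\mathbf u}).$$
Here $c_v=h$, except that $c_{-m}=c_{2m}=1$. The two exceptional values of $v$ put traffic on spare links only. They ensure that on every link, the small users' total bid is bounded above and below by constant multiples of $h$. Give each small user the utility $P_0\min\{d,d_0\}$, where $d_0$ is its nominal rate and $P_0d_0$ its nominal payment.

Consider link $j$ of the block with scale $v$. Multiply its price by $e^\ell$, keeping the other layers at nominal prices. The small users' demand on it is
$$\frac{he^{-v}D_j}{\bar q}\sum_uh\,\varphi(u)\big(G(u+\ell)+o(1)\big)=\frac{he^{-v}I}{\bar q}\big(D_j\Gamma(\ell)+o(1)\big),\tag{16}$$
uniformly for bounded $\ell$. Up to the error term, this is the rescaled demand assumed in Step 3.

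Multiply the supply function of each block link by the factor $1+o(1)$ that makes it clear exactly at nominal prices. Give each spare link the linear supply function that does the same. The mechanism now outputs the nominal prices.

The large users' total utility tends to $LmI\alpha s/\bar q$. The small users' total utility equals their total payment, which tends to $(3m+2)L\int_0^mG$. By Step 3, $\mathrm{OPT}\ge LmI\alpha/(2\bar q)$. Using (13), (14), $\bar q\le2q$ and $I\ge aG(a)/8$, we obtain
$$\limsup_{h\to0}\frac{\mathrm{surplus}}{\mathrm{OPT}}\le2s+\frac{8\bar q\int_0^mG}{I\alpha}\le2s+\frac{c_1}{sm}=\frac{2+c_1}{\sqrt m},$$
where $c_1$ is an absolute constant.

*Step 5: The total regret tends to zero.* Suppose one user changes its bid without lowering its payoff. Its payoff is nonnegative before and after the change. So both of its payments are at most $E$, the maximum of its utility function. We have $E=O(h)$ for a large user and $E=O(h^L)=o(h)$ for a small one.

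Let $\Delta$ denote the changes caused by the deviation. Summing (M1) over the other users gives
$$\sum_j\Delta\mu_j\,\Delta f_j\le\Delta\boldsymbol\mu\cdot\Delta\mathbf x_r\le2E.\tag{17}$$
Every term on the left is nonnegative. Fix $\delta>0$, and say that a link *moves* if its log price changes by more than $\delta$. Up to bounded rescalings of its argument and value, each supply function is $h$ times one of $L+1$ fixed strictly increasing functions. So a link that moves contributes at least $c(\delta)h$ to (17), for some $c(\delta)>0$.

If the deviator is small, no link moves once $h$ is small enough. As $\delta$ is arbitrary, its cost per unit of rate is $(1+o(1))P_0$, and its gain is $o(1)P_0d_0$, uniformly over small users. Their total regret is therefore $o(1)$.

If the deviator is large, (17) shows that all prices stay bounded above, and that the number of links that move is bounded in terms of $\delta$. Two links in different layers are shared by small users of total bid $O(h^2)$. Hence on any given link, all small users except a set of total bid $o(h)$ find their other prices within a factor $e^{\delta}$ of nominal.

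Prices also stay bounded away from zero. Indeed, take $\delta=1$. If the price of a link is below nominal, the users just described buy at least a constant multiple of $h$ on it, because $g_i$ is positive, continuous and nonincreasing in $\mu_i$. The link can supply this amount only at a price bounded away from zero.

All prices thus lie in a compact set independent of $h$, on which $\mathbf g$ is bounded and uniformly continuous. Since $\delta$ is arbitrary, (16) describes the small users' actual demand on the deviator's links. After undoing the rescaling by means of (M2), the deviator's bid and log prices are bounded and satisfy (15) up to $o(1)$.

Every limit point solves (15) exactly, and by Step 3 no solution of (15) is a profitable deviation. So each large user gains $o(h)$, uniformly. There are $O(1/h)$ large users, and $\mathrm{OPT}$ is bounded away from zero. Taking $h$ small completes the proof. □

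## 5.2 Local Mechanisms

Finally, we drop both scalar bids and uniform prices. In a *local mechanism*, each user sends a message from an arbitrary set, for instance a list of separate messages for its links. Each link computes a feasible allocation and nonnegative payments from the messages of its own users. Each user has a null message that costs nothing. The rules may be tailored to the network, but not to the utilities.

We call the mechanism *regular* if message sets are metric spaces, outcomes are continuous, and every message outside some compact set costs its sender more than one, whatever the others send. Every mechanism with finite message sets is regular. So is ours when $S_j(0+)=0$.

**Theorem 7** *Let $N\ge2$ and $L\ge N^{3N}$. There is a network with routes of $L$ links, satisfying Assumptions 1 and 3, with the following property. For every regular local mechanism there are linear utilities $U_r$ and independent random messages with $\mathrm{OPT}>0$ and*
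$$\mathbb E[\mathrm{surplus}]+\mathrm{Reg}\le\frac{12}N\,\mathrm{OPT}.$$
*Hence the factor $\log\log L/\log L$ in the inequality of Theorem 5 is optimal up to a constant.*

*Proof.* The links are the points of $\{1,\dots,L\}^N$, each with $S_j(\mu)=\min\{L\mu,1\}$. There is one user for each line parallel to an axis. So there are $NL^{N-1}$ users, each link has $N$ of them, and two routes share at most one link. Supplying rate one along a route costs $1/2$.

Consider an auxiliary game in which each user maximizes its expected rate less its expected payment. In this expectation, every other user is independently *present* with probability $\beta=N^{-3}$, and otherwise has its message replaced by the null message. Messages outside the compact sets give negative payoffs. So Glicksberg's theorem [6], which gives a mixed equilibrium in any continuous game with compact metric strategy sets, applies.

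Let $v_r\ge0$ be the equilibrium payoff of user $r$. Rates are at most one, so a present user pays at most one in expectation. When every user is present with probability $\beta$, the expected revenue is therefore at most $\beta NL^{N-1}$.

Call user $r$ *strong* if $v_r\ge2/N$, and call link $j$ *bad* for $r$ if $x_{jr}\le1/N$. Given almost any of its equilibrium messages, a strong user has no bad link with probability at least $1/N$. Given that message, its links are bad independently of one another. Hence
$$\sum_{j\in J_r}\Pr(j\text{ is bad for }r\mid r\text{ is present})\le\ln N .$$
On the other hand, when all users of a link are present, the link is bad for at least one of them. So at each link these conditional probabilities sum, over its users, to at least $\beta^{N-1}$.

The number of links whose users are all strong is thus at most $NL^{N-1}\beta^{1-N}\ln N\le L^N/2$. Consequently at least $L^{N-1}/2$ users are not strong. Among them, some $n\ge L^{N-1}/(2N)$ have parallel, and hence disjoint, routes.

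Give these $n$ users the utility $U_r(d)=d$, and give all others zero utility. Then $\mathrm{OPT}\ge n/2$. Let the $n$ users send the null message. Let every other user play its equilibrium strategy with probability $\beta$, and the null message otherwise.

At each link this conditions on the absence of at most one user, so the expected revenue is at most $2\beta NL^{N-1}\le4n/N$. This revenue equals the total regret of the users with zero utility. For each of the $n$ chosen users, expected utility plus regret equals $v_r<2/N$. Hence $\mathbb E[\mathrm{surplus}]+\mathrm{Reg}\le6n/N\le12\,\mathrm{OPT}/N$. □

# 6 Conclusion

Within the class of scalar market mechanisms, the constant guarantees of [9, 10] do not extend from links to routes. The unavoidable loss, however, is only a factor of order $\sqrt{\log L}$, and changing one exponent in the link rule of [9] attains it. The same change reduces the loss under private information and learning from polynomial to less than logarithmic in the route length.

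Several questions remain. Our constants are large, and we do not know whether a scalar market mechanism can attain the bound of Theorem 3 without Assumption 3. Theorem 7 limits guarantees that degrade additively with regret, so it leaves open whether exact Bayes–Nash equilibria admit a better bound than Theorem 5. Finally, regret compares a user's payoff with that of other bids against the same opposing play. Users who plan for the future reactions of others require a different analysis.
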